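\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varpi}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ti}{\tau_{\rm in}}
\newcommand{\Ul}{U^{\rm lay}}
\newcommand{\Ua}{U^{\rm ax}}
\newcommand{\br}{\bar\rho}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Non-uniqueness for a Mean Field Equation\\ with Integrable Data in High Dimensions}
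\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonnegative solutions of the mean field equation $u_t=\nabla\cdot(u\nabla(-\Delta)^{-1}u)$ are determined by their data when these are bounded. We show that unbounded data need not determine the solution. In every sufficiently large dimension there is a nonnegative, compactly supported function that gives rise to a continuum of solutions. It belongs to $L^q$ for some $q>1$ and is singular at one point only. All the solutions obey the universal bound $u\le 1/t$ and take the datum strongly in $L^q$. In those dimensions this answers the uniqueness question of Serfaty and V\'azquez in the negative.
\end{abstract}

{\bf Keywords and phrases.} Mean field equation, Coulomb gradient flow, non-uniqueness, universal bound, high-dimensional limit.

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{eq}
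u_t=\nabla\cdot(u\,\nabla p),\qquad p=(-\Delta)^{-1}u,\qquad u(\cdot,0)=u_0\ge0
\end{equation}
in $\RR^n$. It describes equal charges that drift along their own electric field. In the plane it is the mean field model for vortices of one sign in a superconductor \cite{CRS,E}. It is also the Wasserstein gradient flow of the Coulomb energy \cite{AS}.

\medskip
\noindent{\sc Bounded data.} For $u_0\in L^1\cap L^\infty$ the problem is well posed. This is due to Lin and Zhang \cite{LZ} in the plane, and to Bertozzi, Laurent and L\'eger \cite{BLL} and Serfaty and V\'azquez \cite{SV} in every dimension. The uniqueness proofs descend from those of Yudovich \cite{Y} and Loeper \cite{Lo}. Recent stability and well-posedness results for Coulomb flows \cite{CCCF,JQWZ} also work with bounded densities, and the $L^p$ theory of \cite{BLR} stops short of the Newtonian kernel.

\medskip
\noindent{\sc Unbounded data.} Serfaty and V\'azquez constructed a solution for every finite measure, as a limit of fractional porous medium flows, and showed that it is bounded by $C/t$. Its future is therefore fixed by its value at any positive time. The remaining question, the first in their list of open problems, is whether uniqueness holds beyond bounded solutions. Yudovich's argument fails because $1/t$ is not integrable at the origin. Still, a positive answer looks plausible: the interaction is repulsive, the smoothing is as strong as it can be, and for $n=1$ the flow is a contraction in the Wasserstein distance \cite{BCDP}.

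\medskip
\noindent{\sc Outline of results.} We prove that the answer is negative for all large $n$ (Theorem \ref{main}). There is a compactly supported $u_0$, with $0\le u_0(y)\le C|y|^{-n/(1+b)}$ for some $b>0$, from which a continuum of solutions emanates. No forcing is added. Each solution satisfies $0\le u\le1/t$ and is an ordinary bounded solution from any positive time on. Thus no admissibility condition that concerns positive times only, and is met by bounded solutions, can select among them. It follows that the solution operator for bounded data has no continuous extension to $L^1$. The limit of fractional diffusions built in \cite{SV} also depends on how the datum is approximated.

\medskip
\noindent{\sc The mechanism.} In similarity variables, matter at rest streams towards the core of the solution like a wind. We let this wind carry thin cylindrical layers that saturate at prescribed times. Their field can be programmed to form a potential well on the axis, far from the core. Mass in the well stays there, and is only diluted, extremely slowly, by the change of scale.

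We then send very dilute parcels along the axis and aim them at the stable manifold of a saddle. If the well is empty, they are all washed away. If it is occupied, the field of its content deflects a fixed fraction of each parcel into the well, and this makes up for the dilution. Both states can be kept up from $t=0$ with the same datum.

The content of the well also disturbs the layers, and we have no useful estimate of that disturbance. None is needed. The layers are far from the axis, so their field is analytic there, and an analytic field cannot cancel a localized deflection.

\medskip
\noindent{\sc Related ideas.} Non-uniqueness by instability in similarity variables goes back to Jia and \v Sver\'ak \cite{JS} and Vishik \cite{V}; see also \cite{ABC}. For the unforced planar Euler equations it is the subject of the recent preprints \cite{Ch,Co,HQSZ}. Like \cite{Ch}, we obtain the solutions as limits of families whose data have a common limit. Our feedback is of a different nature, closer to Kelvin's electrostatic water dropper, and we use no spectral analysis. That the Laplace equation with many radial variables becomes a heat equation is an observation exploited by Perelman \cite{P} and Davey \cite{D}. Replacing a density by fine layers is the usual chattering device of control theory.

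\medskip
\noindent{\sc Plan of the paper.} Section \ref{s.def} contains the definitions and the main theorem. Section \ref{s.field} gives estimates of the Newtonian field in high dimension. In Section \ref{s.control} we solve a control problem for the heat equation, and in Section \ref{s.layers} we realize the control by layers. Section \ref{s.axis} studies the motion near the axis. Section \ref{s.capture} constructs the parcels and proves the capture property. The proof is completed in Section \ref{s.proof}.

\medskip
\noindent{\sc Open problems.} We do not compute the threshold dimension, and the method says nothing about $n=2,3$. Our exponent $b$ is exponentially small in $n$. We do not decide whether uniqueness can fail for data of finite energy, or in $L^q$ with $q$ large.

\section{Definitions and main result}\label{s.def}

Let $\omega_n$ be the volume of the unit ball and $K(x)=x/(n\omega_n|x|^n)$. The velocity in \eqref{eq} is $-\nabla p=K*u$, and
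\begin{equation}\label{speed}
\|K*u\|_\infty\le C_n\|u\|_1^{1/n}\|u\|_\infty^{1-1/n}.
\end{equation}

\begin{definition}
A solution of \eqref{eq} is a function $u\in C([0,\infty);L^1(\RR^n))$, with $u(0)=u_0$ and $0\le u\le1/t$, that satisfies the equation in the sense of distributions for $t>0$.
\end{definition}

By \eqref{speed} the flux is integrable up to $t=0$, so the weak formulation with initial data of \cite[Definition 2.2]{SV} holds.

\begin{theorem}\label{main}
There is $n_0$ such that for every $n\ge n_0$ one can find $b>0$, a compactly supported function $u_0$ with
$$0\le u_0(y)\le C_n|y|^{-n/(1+b)},$$
and a continuum of different solutions of \eqref{eq} with datum $u_0$. They belong to $C([0,\infty);L^q(\RR^n))$ for $1\le q<1+b$. Any two of them differ at every time $t\in(0,1]$.
\end{theorem}

\subsection{Bounded solutions}
We use the following facts from \cite{BLL} and \cite[Sections 4, 5 and 7]{SV}. For bounded, compactly supported $u_0\ge0$ there is a unique bounded solution. Its velocity is log-Lipschitz and generates a flow of homeomorphisms $X$. This flow transports the measure $u_0\,da$, and
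\begin{equation}\label{lagr}
u(X(t,a),t)=\frac{u_0(a)}{1+tu_0(a)} .
\end{equation}
By uniqueness, the symmetries of the datum are preserved. By uniqueness and compactness, if uniformly bounded data supported in a fixed ball converge weakly, then the solutions converge weakly at each time and the flows converge locally uniformly.

\subsection{Similarity variables}
Write $n=d+2$ and
$$x=(z,w)\in\RR^2\times\RR^d,\qquad \rho=\frac{|w|^2}{2d}.$$
The plane $w=0$ is the {\sl axis}. A function is {\sl symmetric} if it depends only on $z$ and $|w|$. Subscripts $z,w$ on a vector denote its components. Given small $\ve,b>0$, put $\beta=(1+b)/n$, $x_*=(\ve/\beta)e_1$ and
$$\tau=\log t,\qquad y=t^\beta(x-x_*),\qquad U(x,\tau)=t\,u(y,t).$$
Particles then move with the velocity
\begin{equation}\label{V}
V=\ve e_1-\beta x+K*U,\qquad \dv V=U-1-b.
\end{equation}
Along their paths $\dot U=U(1-U)$, so the bounds $0\le U\le1$ persist. The mass $\int U\,dx$ of any set of particles is proportional to $e^{-b\tau}$. In Sections \ref{s.field}--\ref{s.capture} time is $\tau$, and $t$ is the parameter of the heat semigroup.

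The free flow, that of $\ve e_1-\beta x$, is $\Phi_\tau x=x_*+e^{-\beta\tau}(x-x_*)$. We set
$$\ell(z_1)=1+\frac\beta\ve\max(-z_1,0),\qquad \vartheta(z_1)=\beta^{-1}\log\ell(z_1).$$
Thus $\vartheta$ is the time that the free flow needs to reach $\{z_1\ge0\}$. We also write $\jp{s}=(1+s^2)^{1/2}$ and $\vp(s)=\jp{s}^{-2}$.

\subsection{The order of the constants}
The parameters are fixed in the following order, each group depending on the preceding ones:
$$(q_S,q_W,r_0,Z),\quad \eta_0,\quad (f,\nu,L,c_0),\quad \eta,\quad \ve,\quad (D,D',\Pi,M,B,R),\quad(\br,\gamma),\quad d .$$
Constants in $O(\cdot)$ depend on the first group only. The constants $C,c$ depend only on what precedes $\eta$. The constants $C_*,c_*$, and those in $O_*(\cdot)$, may depend on everything that precedes $d$. Finally, $o(1)$ refers to $d\to\infty$. All estimates are uniform in the starting time $\ti$ used below, and $d$ is always assumed large.

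\section{The Newtonian field in high dimension}\label{s.field}

Let $\mathsf N=(\mathsf N_z,\mathsf N_w)$ be a standard Gaussian vector. We use the formulas
$$K*F=-\int_0^\infty\nabla e^{t\Delta}F\,dt,\qquad e^{t\Delta}F(x)=\mathbb E\,F(x+\sqrt{2t}\,\mathsf N),$$
the bounds $(4/d)^{d/2}\le\omega_d\le(2\pi e/d)^{d/2}$, and the notation
$$\NN[F](x)=\int_0^\infty t^{-1/2}\big(e^{t\Delta}F^2(x)\big)^{1/4}dt .$$

\begin{lemma}\label{l.field}
Let $F$ have compact support and $|F|\le1$. The constants below are absolute.

\noindent{\rm(a)} For $x,x'\in\RR^n$,
$$|\nabla e^{t\Delta}F(x+ix')|\le t^{-1/2}e^{|x'|^2/2t}\big(e^{t\Delta}F^2(x)\big)^{1/2}.$$
In particular $|K*F|\le\|F\|_\infty^{1/2}\NN[F]$.

\noindent{\rm(b)} If $F$ is symmetric and $I=\iint F^2\,dz\,dr$, where $r=|w|$, then $|K*F|\le C(dI)^{1/3}$.

\noindent{\rm(c)} If $F$ is symmetric and $\int F^2\le4^{-n}\omega_n$, then $|K*F|\le Cd^{-1/2}$ everywhere, and $|K*F|\le e^{-cd}$ where $|w|\ge1$.
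\end{lemma}

\begin{proof}
(a) An imaginary shift multiplies the modulus of the heat kernel by $e^{|x'|^2/4t}$. Differentiate in a unit direction and apply the Cauchy--Schwarz inequality. This gives the bound with the factor $(2t)^{-1/2}(1+|x'|^2/2t)^{1/2}e^{|x'|^2/4t}$.

(b) The density of $|w+\sqrt{2t}\,\mathsf N_w|$ is the integral of the heat kernel over a sphere. Projecting the sphere on the $d$ coordinate hyperplanes bounds it by $2d(4\pi t)^{-1/2}$. Hence $e^{t\Delta}F^2\le\min(1,CdI\,t^{-3/2})$, and we use (a).

(c) The first bound follows from (a) and $e^{t\Delta}F^2\le\min(1,(nt)^{-n/2})$. For the second, the part of $F$ in $\{|w|\ge1/2\}$ has $I\le2^{-d}$, so (b) applies to it. The remaining part contributes at most $\|F\|_2\|K\|_{L^2(|x|\ge1/2)}\le2^{-n/2}$.
\end{proof}

At the scale $|w|\sim\sqrt d$ the Poisson equation becomes a heat equation in which $-\rho$ plays the role of time. Let $G_t$ be the planar heat kernel. For $F=F(\rho,z)$ put
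$$\HH F(\rho,\cdot)=-\int_0^\infty\nabla G_t*F(\rho+t,\cdot)\,dt .$$

\begin{lemma}\label{l.limit}
Fix $\br\ge1$. If $F$ is symmetric, compactly supported in $\{\rho\le\br\}$, and $|F|\le1$, then $(K*F)_z=\HH F+o(1)$, uniformly in $x$ and $F$.
\end{lemma}

\begin{proof}
With $\rho_t=|w+\sqrt{2t}\,\mathsf N_w|^2/2d$ we have $(K*F)_z=-\int_0^\infty\mathbb E\,[\nabla G_t*F(\rho_t,\cdot)]\,dt$. Newton's theorem in $\RR^d$ gives
\begin{equation}\label{occ}
\int_0^\infty\mathbb E\,\varphi(\rho_t)\,dt=\frac d{d-2}\int_0^\infty\varphi(\rho')\min\big(1,(\rho'/\rho)^{d/2-1}\big)\,d\rho' .
\end{equation}
Since $\|\nabla G_t\|_1=Ct^{-1/2}$, this settles the case $\rho\ge2\br$.

Let $\rho\le2\br$. By \eqref{occ}, at the cost of a uniformly small error we may replace $\nabla G_t$ by a continuous $L^1$-valued function $k(t)$ with compact support in $(0,\infty)$. Now $\rho_t-\rho$ has mean $t$ and variance $(2t^2+4t\rho)/d$, and $\mathbb P(\rho_t\le\br)\le(e\br/t)^{d/2}$. So $k(t)$ may be replaced by $k(\rho_t-\rho)$, with an error $o(1)$. Formula \eqref{occ} evaluates the resulting integral as $\frac d{d-2}\int k(t)*F(\rho+t,\cdot)\,dt$.
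\end{proof}

\section{A control problem for the heat equation}\label{s.control}

We first describe the planar flows that we want to see on the axis. Let $\DD_r$ be the closed disc of radius $r$ about $z_*=(10,10)$. We fix two smooth potentials on $\RR^2$.

The {\sl wind potential} $q_W$ equals $z_1$ outside $\DD_2$ and ${\rm const}-|z-z_*|^2$ on $\DD_1$. It is even in $z_2-10$, and $\partial_1q_W>0$ on the half-line $\{z_2=10,\ z_1<10\}$. For the flow of $\nabla q_W$, the basin of $z_*$ is open and contains that half-line.

The {\sl saddle potential} $q_S$ equals $q_W$ for $z_1\ge4$ and outside a compact set. On $[-1,1]^2$ it equals $\frac12(z_2^2-z_1^2)-{\rm const}$. The trajectories of $\nabla q_S$ through $(0,\pm1)$ converge to $z_*$. To arrange this, join these two points by disjoint arcs to two points of the basin on the line $z_1=4$. Near each arc, let $q_S$ be an increasing function of the arclength of the nearest point, and glue by a partition of unity.

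Fix $r_0\le1/8$ so small that the two horizontal sides of $Q=[-r_0,r_0]^2$ lie in the basin of $z_*$ for $\nabla q_S$. Fix $Z\ge50$ such that $q_S=q_W=z_1$ outside $\Omega=[-Z,Z]^2$.

The potentials alternate in a slow time $T$ with period $2T_0$. We put $q_T=(1-\mu)q_S+\mu q_W$, where $\mu(T)=0$ on $[0,T_0]$ and $\mu(T)=1$ on $[T_0+1,2T_0-1]$. On the two remaining intervals, called {\sl switches}, $\mu$ is affine.

\begin{lemma}\label{l.iso}
Let $q-z_1\in C_c^\infty(\RR^2)$ and $\eta_0>0$. There is a smooth family $\chi_s$, $0\le s\le1$, of functions without critical points, equal to $z_1$ outside a compact set, with $\chi_0=z_1$ and such that $\mathbf e=\nabla(e^\Delta\chi_1-q)$ satisfies $|\mathbf e|+|\nabla\mathbf e|\le\eta_0\vp(z_1)$.
\end{lemma}

\begin{proof}
The space $e^\Delta C_c^\infty$ is dense in the Schwartz class. So it suffices to approximate a given $\tilde q\in z_1+C_c^\infty$ by such a $\chi_1$ in $L^1$, keeping the support of $\chi_1-z_1$ in a fixed square. Take an open square that contains the support of $\tilde q-z_1$, and so large that on it $\tilde q$ takes only values also taken by $z_1$. Cover it, up to small measure, by finitely many small disjoint closed discs. There is an isotopy $\Upsilon_s$, compactly supported in the square, that first shrinks these discs and then moves their centres to any prescribed distinct points. Send each centre to a point whose first coordinate is close to the value of $\tilde q$ at that centre. Then $\chi_s=z_1\circ\Upsilon_s$ has the required properties.
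\end{proof}

The control $f$ below will be a volume fraction of saturated matter. It can only increase along the flow that it generates, which is the meaning of condition (b).

\begin{proposition}\label{p.control}
Given $\eta_0>0$, there are $\nu\in(0,\eta_0)$, $L\ge10Z$, $c_0>0$ and, for every large $T_0$, a function $f(\rho,z,T)\ge0$ with the following properties, where $\vv=e_1+\HH f$. All bounds are independent of $T_0$.

\noindent{\rm(a)} $f=0$ for $\rho\notin[1,2]$, and $f$ is bounded and Lipschitz for $\rho\in[1,2]$. It is independent of $z_2$ for $|z|\ge L$, vanishes for $z_1\le-2L$, and equals a function $f_\infty(\rho)$ for $z_1\ge2L$. Moreover $|\vv-e_1|+|\nabla_z\vv|+|\partial_\rho\vv|\le C\vp(z_1)^2$.

\noindent{\rm(b)} $(\partial_T+\vv\cdot\nabla_z)f\ge0$. This quantity is at least $c_0$ for $\rho\in[1,2]$, $|z_1|\le L$.

\noindent{\rm(c)} $\vv_1\ge\nu/2$ and $|\vv_2|\le\nu/8$ for $|z|\ge L$.

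\noindent{\rm(d)} At $\rho=0$ we have $\vv=\nu(\nabla q_T+\mathbf e)+\mathfrak a\,e_1$, with $\mathbf e$ bounded as in Lemma \ref{l.iso}. Here $\mathfrak a\ge-\eta_0\nu$ everywhere, and $|\mathfrak a|+|\nabla\mathfrak a|\le\eta_0\nu$ on $2\Omega$.
\end{proposition}

\begin{proof}
(i) For $\iota=S,W$ take $\chi^\iota_s$ from Lemma \ref{l.iso}, both equal to $z_1$ outside a compact set $\mathcal K$. With $s=2-\rho\in[0,1]$, put
$$\psi^\iota=e^{-\Lambda_0s}\chi_s^\iota,\qquad f^\iota=\Delta\psi^\iota-\partial_s\psi^\iota=\Lambda_0e^{-\Lambda_0s}z_1+\varphi^\iota .$$
The function $\varphi^\iota$ is supported in $\mathcal K$. We fix $\Lambda_0$ so large that $\nu=e^{-\Lambda_0}<\eta_0$ and, for some $c_0>0$,
$$\nabla\psi^\iota\cdot\nabla f^\iota=e^{-2\Lambda_0s}\Big(\Lambda_0|\nabla\chi_s^\iota|^2+\nabla\chi_s^\iota\cdot\nabla(\Delta\chi_s^\iota-\partial_s\chi_s^\iota)\Big)\ge4c_0 .$$
Extend $\psi^\iota$ by $z_1$ for $\rho\ge2$ and by $\nu e^{(1-\rho)\Delta}\chi_1^\iota$ for $\rho\le1$, and extend $f^\iota$ by zero. Duhamel's formula gives $\nabla\psi^\iota=e_1+\HH f^\iota$.

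(ii) Let $\theta$ be smooth with $0\le\theta'\le1$, $\theta=0$ on $(-\infty,-2]$, $\theta'=1$ on $[-1,1]$ and $\theta'=0$ on $[2,\infty)$. Let $\zeta\ge0$ be smooth, with $\zeta\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $c_1(T)$ grow from $0$ with slope $C_0$ during each switch, then decrease with slope $c_0$ until it vanishes. For $\rho\in[1,2]$ define
$$f=\Lambda_0e^{-\Lambda_0s}L\,\theta(z_1/L)+(1-\mu)\varphi^S+\mu\varphi^W+c_1(T)\zeta(z_1/L).$$
For large $L$ this is nonnegative, and (a) holds. Also $\vv=(1-\mu)\nabla\psi^S+\mu\nabla\psi^W+\mathfrak a\,e_1$, where
$$\mathfrak a=\int_0^\infty 1_{[1,2]}(\rho+t)\,e^{t\Delta}\Big[\Lambda_0e^{-\Lambda_0(2-\rho-t)}\big(1-\theta'(\cdot/L)\big)-\frac{c_1}L\zeta'(\cdot/L)\Big]dt .$$
As $L\to\infty$, the negative part of $\mathfrak a$ tends to zero uniformly, and $\mathfrak a\to0$ in $C^1$ on compact sets. This gives (c) and (d).

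(iii) For $|z_1|\ge L$ we have $\partial_Tf=0$, and $\nabla f$ is a nonnegative multiple of $e_1$. For $|z_1|\le L$ and $L$ large we have $\vv\cdot\nabla f\ge2c_0$ and $\partial_Tf\ge-c_0$, except on $\mathcal K$ during the switches. There $\vv\cdot\nabla f$ is bounded independently of $C_0$ once $L$ is large, while $\partial_Tf\ge C_0-\sup|\varphi^S-\varphi^W|$. We choose $C_0$ large, and then $L$. This proves (b).
\end{proof}

\section{Realization of the control by thin layers}\label{s.layers}

Let $P=\Pi d$, $\tau_k=2kP$, $T=\ve\tau$ and $T_0=\ve P$. We call $[\tau_k,\tau_k+P]$ a {\sl saddle phase}. We assume that $e^{-Md}\le b\le1/d$ and $\ve\sup f<1$. The reference velocity is
$$\hat V=\big(\ve\vv(\rho,z,\ve\tau)-\beta z,\ -\beta w\big).$$
We shall control the solution only in the region
$$\G=\{\phi<0\},\qquad \phi=z_1+|z_2|-R-\gamma^{-1}\min(\rho,\br),$$
where $R\ge10L$, $\br$ is large and $\gamma$ is small. Nothing is claimed about the shape of the solution outside $\G$.

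\subsection{The data}
Fix a starting time $\ti<0$, and label particles by their position $a$ at that time. Let $\hat X=(\hat z,\hat w)$ be the trajectory of $\hat V$ with the same label, defined for all real times. It crosses the hyperplane $z_1=-3L$ at most once. Let $\LL$ be the set of $a\in\G$ for which it does so at a time $\tau^*\le\sqrt d$, at a point with $|z_2|\le\sqrt d$ and $\rho=\rho^*\in[1,2]$. With $\{\cdot\}$ the fractional part, put
$$\kappa(\rho)=\ve^{-1}\{d^{1/4}\rho\},\qquad \alpha(a)=\inf\{\tau:\ f(\rho^*,\hat z(\tau),\ve\tau)>\kappa(\rho^*)\}\in(\tau^*,\infty].$$
To $a\in\LL$ we give the initial density $(1+e^{\alpha-\ti})^{-1}$. Its density at time $\tau$ will be $(1+e^{\alpha-\tau})^{-1}$, whatever the flow is.

\begin{definition}
A solution $U$ on $[\ti,0]$ is {\sl admissible} if $U=\Ul+\Ua$, where $\Ul$ is carried by the particles of $\LL$, with the density just described. The part $\Ua$ must be symmetric, carried by a bounded set of labels in $\G\setminus\LL$, and satisfy
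$$0\le\Ua(\ti)\le e^{-\vartheta(z_1)},\qquad \int\Ua(\tau)^2\,dx\le4^{-n}\omega_n\quad\hbox{for }\tau\in[\ti,0].$$
\end{definition}

\begin{proposition}\label{p.layers}
Let $\eta$ be small, and then $\ve$ small. Given $\Pi,M,R$, one can choose $\br,\gamma$ so that for large $d$ every admissible solution has the following properties on $[\ti,0]$.

\noindent{\rm(a)} No trajectory enters $\G$, and on $\overline\G$
$$|(V-\hat V)_z|\le\ve\eta\big(\vp(z_1)+\vp(\phi)\big),\qquad \NN[U]\le C_*\big(\jp{z_1}^{-3}+\jp{\phi}^{-3}\big).$$

\noindent{\rm(b)} Within $\G$, $\Ul$ vanishes where $\rho<\ell(z_1)^2/2$.

\noindent{\rm(c)} $(K*\Ul)_z=\HH(\Ul1_{\rho\le\br})+o(1)$. On $3\Omega\times\{\rho=0\}$ the field $\HH(\Ul1_{\rho\le\br})$ is within $C\ve\eta$ of $\ve\HH f$ in the $C^1$ norm in $z$, and its second derivatives in $z$ are $O_*(1)$.
\end{proposition}

\begin{proof}
(i) {\sl The total mass.} On a trajectory of $\hat V$ in $\{z_1\le-L\}$ we have $\dot z_1\ge\ve\nu/2$ and $|\frac d{d\tau}\vartheta(z_1)+1|\le C\vp(z_1)$. Hence before the crossing
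\begin{equation}\label{arr}
\tau^*-\tau=\vartheta(\hat z_1(\tau))+O_*(1).
\end{equation}
It follows that on $\LL$
\begin{equation}\label{data}
\Ul(\ti)\le C_*e^{-\vartheta},\qquad\rho\le3\ell^2,\qquad|z_2|\le2\sqrt d\,\ell,\qquad\vartheta\le|\ti|+2\sqrt d .
\end{equation}
The labels with $i\le\vartheta<i+1$ thus have volume at most $C_*11^de^{(1+b)i}$. Since $\dot U\le U$,
$$\int\Ul(\tau)^2dx\le C_*11^d\sum_{i\ge0}\min(1,e^{\tau-\ti-i})\,e^{b(i-\tau+\ti)}\le C_*11^d/b .$$
Choose $\br=(12e^M)^2$. Then $\int U^2\le\br^{d/2}$, so that
\begin{equation}\label{tail}
e^{t\Delta}U^2\le\min\big(1,(\br/t)^{n/2}\big),\qquad |K*U|\le\NN[U]\le C_* .
\end{equation}
In particular $\min(\rho,\br)$ changes at a rate $O_*(d^{-1/2})$ along trajectories. The part of $\Ul$ in $\{\rho>\br\}$ has $I\le C_*8^{-d/2}$ in the notation of Lemma \ref{l.field}(b). Lemmas \ref{l.field} and \ref{l.limit} give
\begin{equation}\label{red}
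K*\Ua=o(1),\qquad (K*\Ul)_z=\HH(\Ul1_{\rho\le\br})+o(1).
\end{equation}

(ii) {\sl The continuity argument.} With $\Lambda$ to be chosen, assume that
\begin{equation}\label{B}
|(V-\hat V)_z|\le\ve\eta\,e^{-\Lambda\min(\rho,3)}\big(\vp(z_1)+\vp(\phi)\big)\quad\hbox{on }\overline\G
\end{equation}
holds before a time $\tau\le0$; for $\tau=\ti$ this is no assumption. We shall prove \eqref{B} at time $\tau$ with an extra factor $1/2$. This suffices. Indeed, for fixed $d$ and $\ti$ the left side is uniformly continuous in time and decays like $|z_1|^{-4}$, so the best constant in \eqref{B} is continuous in time.

Let $\eta\le\nu/64$. In $\overline\G$ we have $z_1+|z_2|\le C_*$. So \eqref{B} and Proposition \ref{p.control}(c) give
\begin{equation}\label{mono}
\dot z_1\ge\ve\nu/4,\qquad\dot\phi\ge\ve\nu/8\qquad\hbox{in }\overline\G\cap\{|z|\ge L\}.
\end{equation}
Thus $\partial\G$ is crossed only outwards, and the hyperplanes $z_1=\pm L$ are crossed in $\G$ only from left to right. Formula \eqref{arr} has an analogue for true trajectories in $\G\cap\{z_1\le-L\}$: there $\tau+\vartheta(z_1)$ varies by $O_*(1)$. Together with $\dot U\le U$, this gives
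$$U\le C_*e^{-\vartheta(z_1)}\le C_*\jp{z_1}^{-7}\quad\hbox{in }\G\cap\{z_1\le0\}.$$
Let $x\in\overline\G$, and suppose that $\Delta_0=\frac14\min(|z_1|,|\phi|)$ exceeds a large $C_*$. The cylinder $\{|z'-z|\le\Delta_0\}$ then lies in $\G\cap\{z_1'\le-\Delta_0\}$. Hence $e^{t\Delta}U^2(x)\le C_*\Delta_0^{-14}+e^{-\Delta_0^2/4t}$. We use this for $t\le\Delta_0$, and \eqref{tail} for $t\ge\Delta_0$. The result is the bound on $\NN[U]$ in (a).

(iii) {\sl The time of passage.} Consider a trajectory while it stays in $\G\cap\{\rho\ge1-2\eta\}$. On an interval of slow time of length $C$, the projection of $\rho$ on $[1,2]$ stays within $o(1)$ of a constant $\rho_0$. For small $\eta$, Proposition \ref{p.control}(b) gives $\frac d{dT}f(\rho_0,z,T)\ge c_0/2$ as long as $|z_1|\le L$. Since $f$ is bounded, the trajectory spends a time at most $C/\ve$ in $\{|z_1|\le L\}$. By \eqref{mono} it spends a time at most $C_*$ in $\{z_1\ge-4L\}$, and
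\begin{equation}\label{pass}
\ve\int\big(\vp(z_1)+\vp(\phi)\big)\,d\tau\le C .
\end{equation}
Likewise, a trajectory of $\hat V$ needs a time at most $C_*$ to cross a slab $|z_1|\le C_*$ if it has $\rho\ge1-\eta$ at some point of the slab. During that time its $\rho$ changes by $O_*(\rho/d)$.

(iv) {\sl Comparison of trajectories.} Let a particle be in $\G$ at time $\tau$. Suppose that it has $\rho\ge1-\eta$ at that time, or that its label is in $\LL$. We claim that
\begin{equation}\label{comp}
|w-\hat w|\le C_*,\qquad|z-\hat z|\le C\eta\,e^{-\Lambda\min(\rho,3)}+o(1).
\end{equation}
On an interval where $\rho\ge1-2\eta$, \eqref{pass} and the bound on $\NN[U]$ give $\int|K*U|\le C_*$. Hence $|w(\tau'')-e^{-\beta(\tau''-\tau')}w(\tau')|\le C_*$ for $\tau'<\tau''$ in that interval. So going back in time, $\min(\rho,3)$ cannot decrease by more than $o(1)$. In the first case the whole past of the particle therefore lies in $\{\rho\ge1-2\eta\}$, and $|w-\hat w|\le C_*$. As long as $|z-\hat z|\le1$,
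$$\frac d{d\tau}|z-\hat z|\le|(V-\hat V)_z|+C\ve\vp(z_1)\big(|z-\hat z|+o(1)\big).$$
Gronwall's lemma, \eqref{B} and \eqref{pass} give \eqref{comp}, with $C$ independent of $\Lambda$.

For a label in $\LL$ we run the same estimates forward, as long as $\rho\ge1-2\eta$. By \eqref{arr} and (iii) they give $\rho=(\rho^*+o(1))\ell(z_1)^2$. So this restriction is never violated in $\G$, and we obtain both \eqref{comp} and (b).

(v) {\sl The density.} Let $\hat U$ be the indicator function of $\{\kappa(\rho)<f(\rho,z,\ve\tau)\}$. We claim that in $\G\cap\{\rho\le\br\}$
\begin{equation}\label{mis}
|\Ul-\hat U|\le1_{\mathcal M}+C\ve^2\vp(z_1)1_{\rho\le3}+1_{\mathcal S}(\rho)+o(1),
\end{equation}
where $\mathcal S$ has measure $o(1)$ and
$$\mathcal M=\big\{1\le\rho\le2,\ |z_1|\le3L,\ |f-\kappa|\le C\eta e^{-\Lambda\rho}+C\sqrt\ve\big\}.$$
Both functions vanish for $\rho<1-\eta$, so we may use \eqref{comp}. If $z_1\ge-3L+1$, then $|\rho-\rho^*|\le C_*d^{-1/2}$. We put in $\mathcal S$ the numbers within $d^{-1/3}$ of $d^{-1/4}\mathbb Z\cup\{1,2\}$. Off $\mathcal S$, the label belongs to $\LL$ exactly when $\rho\in[1,2]$, and $\kappa(\rho)=\kappa(\rho^*)+o(1)$.

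By Proposition \ref{p.control}(b), the function $f(\rho^*,\hat z(\tau),\ve\tau)$ is nondecreasing up to an error $o(1)$. It is also $C\ve$-Lipschitz. So for $|z_1|\le3L-1$, off $\mathcal M$ and $\mathcal S$, the sign of $\tau-\alpha$ is that of $f-\kappa$, and $|\tau-\alpha|\ge\ve^{-1/2}$. For $3L-1\le|z_1|\le\sqrt d$ the signs also agree, once we add to $\mathcal S$ the set where $|f_\infty-\kappa|\le o(1)$. There $|\tau-\alpha|\ge c|z_1|/\ve$. In these cases the error is at most $e^{-|\tau-\alpha|}\le C\ve^2\vp(z_1)$. For $z_1\le-\sqrt d$ we have $\hat U=0$ and $U=o(1)$. This proves \eqref{mis}.

(vi) {\sl The field.} For fixed $z$, average in $\rho$ over one period of $\kappa$. The mean of $\hat U$ is $\ve f+o(1)$, and that of $1_{\mathcal M}$ is at most $C\ve(\eta e^{-\Lambda\rho}+\sqrt\ve)+o(1)$. The map $t\mapsto\nabla G_t$ is continuous into $L^1$ and integrable at $0$. Hence $\HH(\hat U-\ve f)=o(1)$. For the same reason, the part of $\Ul1_{\rho\le\br}-\hat U$ inside $\G$ contributes to $\HH$ at most
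$$C\ve\big(\eta\Lambda^{-1/2}e^{-\Lambda\min(\rho,3)}+\sqrt\ve\big)\vp(z_1)+o(1).$$

Outside $\G$ we only know that this difference is bounded by $1$. If $x\in\overline\G$ and $(\rho+t,z')\notin\G$, then $\sqrt2\,|z-z'|\ge|\phi(x)|+t/\gamma$. Since $\int_{|z|\ge s}|\nabla G_t|\le Ct^{-1/2}e^{-s^2/8t}$, that part contributes at most
$$C\int_0^\infty t^{-1/2}e^{-|\phi|/8\gamma}e^{-t/16\gamma^2}\,dt\le C\gamma\,\vp(\phi).$$

We fix $\Lambda$ so that $C\Lambda^{-1/2}\le1/8$. We then take $C\sqrt\ve\le\eta e^{-3\Lambda}/8$ and $C\gamma\le\ve\eta e^{-3\Lambda}/8$. By \eqref{red} we get \eqref{B} with the factor $1/4$ and an additive error $o(1)$. This error is harmless where $\min(|z_1|,|\phi|)\le C_*$. Elsewhere, for a large enough $C_*$, the cubic decay of $\NN[U]$ and of $\HH f$ gives the factor $1/2$ directly. This closes the argument and proves (a).

Finally, seen from $3\Omega\times\{\rho=0\}$, the sources in $\G$ have $t\ge1/2$, and those outside $\G$ have $|z-z'|\ge1$. The estimates of this step therefore hold with derivatives of $\nabla G_t$ in place of $\nabla G_t$. This gives (c).
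\end{proof}

\section{The motion near the axis}\label{s.axis}

In this section $U$ is admissible, $D\ge2$, $D'\ge2D$, $B\ge20\max(D',Z)$ and $R\ge10\max(B,L)$. We put $\lambda=\ve\nu$. The number $\eta_0$ is small in terms of $q_S,q_W,r_0,Z$, and $C\eta\le\eta_0\nu$. We split the velocity as
$$V=A+K*(\Ua1_\G),\qquad A=\ve e_1-\beta x+\Xi,\qquad\Xi=K*(U-\Ua1_\G).$$
By Lemma \ref{l.field} and Proposition \ref{p.layers}(a),
\begin{equation}\label{VA}
|V-A|\le\min\big(Cd^{-1/2},\,C_*(\jp{z_1}^{-3}+\jp\phi^{-3})\big)\quad\hbox{in }\G.
\end{equation}

\subsection{Analyticity}

\begin{lemma}\label{l.an}
For $\xi\le0$, the field $\Xi$ extends holomorphically to the complex ball $|x-\xi e_1|<B\ell(\xi)$, and there $|\Xi|\le C_*\jp\xi^{-3}$.
\end{lemma}

\begin{proof}
Let $F=U-\Ua1_\G$ and $\ell=\ell(\xi)$, and let $x+ix'$ belong to the ball. The complement of $\G$ is contained in $\{z_1+|z_2|\ge R\}$, whose distance from $x$ in the variable $z$ exceeds $4B\ell$. By Proposition \ref{p.layers}(b), the points within that distance at which $F\ne0$ have $|w|\ge\ell\sqrt d/2$. Hence
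$$e^{t\Delta}F^2(x)\le\mathbb P\big(\sqrt{2t}\,|\mathsf N_z|\ge4B\ell\big)+\mathbb P\big(|\mathsf N_w|^2\ge d\ell^2/32t\big)\le C_*e^{-4B^2\ell^2/t}.$$
For the second probability we used the bound $2^{d/2}e^{-d\ell^2/128t}$ when $t\le\ell^2/128$, and the bound $1$ otherwise. Thus $e^{|x'|^2/2t}(e^{t\Delta}F^2(x))^{1/4}\le C_*$. Lemma \ref{l.field}(a) gives $|\Xi(x+ix')|\le C_*\NN[U](x)\le C_*\jp\xi^{-3}$.
\end{proof}

By symmetry, the flow preserves each line $w=re$, where $e$ is a real unit vector. We use the coordinates $(z,r)$, with $r$ possibly complex. In the ball, $\Xi$ has zero divergence and zero curl, so
$$\Xi_r(z,r)=-r\int_0^1(\dv_z\Xi_z)(z,sr)\,s^{d-1}ds,\qquad\partial_r\Xi_z=\nabla_z\Xi_r .$$
In the ball of half the radius, Cauchy's estimates give
\begin{equation}\label{der}
|\nabla_z\Xi_z|+|\nabla_z^2\Xi_z|\le C_*\jp\xi^{-3},\qquad|\Xi_r|+|\nabla\Xi_r|+|\partial_r\Xi_z|\le C_*d^{-1}\jp\xi^{-3}.
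\end{equation}
On $3\Omega\times\{0\}$ the field $\Xi_z$ differs by $o(1)$ from the field in Proposition \ref{p.layers}(c). By interpolation, the same is true in $C^1(2\Omega)$. Combining this with Proposition \ref{p.control}(d) and \eqref{der}, we get for $z\in2\Omega$ and complex $|r|\le B/4$
\begin{equation}\label{A}
A_z=\lambda\nabla q_T+O(\eta_0\lambda)\ \hbox{ in }C^1,\qquad A_r=\varkappa r,\qquad|d\varkappa+1|\le\tfrac14,\qquad|\nabla\varkappa|\le C_*/d.
\end{equation}

\subsection{The well and the outflow}
The {\sl well} is $\TT=\DD_1\times\{|w|\le1\}$. We also put $\Sigma=\{z_1\ge5,\ z_2\ge7\}$.

\begin{lemma}\label{l.motion}
Consider a particle that at some time has $z\in Q\cup\DD_1$ and $|w|\le3D$.

\noindent{\rm(a)} It stays in $2\Omega\times\{|w|\le3D\}$ until it crosses $z_1=Z$, and it leaves $\G$ within a time $C_*$ after that. While $z\in2\Omega$ and $|w|\ge1$,
$$-\frac2d\le\frac d{d\tau}\log|w|\le-\frac1{2d}.$$

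\noindent{\rm(b)} It can leave neither $\{z\in\DD_1\}$ nor $\TT$.

\noindent{\rm(c)} During a saddle phase it can leave $Q$ only through $|z_2|=r_0$. If it does so in the first half of the phase, it is in $\DD_1$ at the end of the phase.

\noindent{\rm(d)} If it is in $Q$ at time $\tau_k$, then at all times $\tau\ge\tau_{k+1}$ it is outside $\G$ or has $z\in\Sigma$. If it is in $Q$ at time $\tau_k+P$, then it is outside $\G$ at time $\tau_{k+1}$.
\end{lemma}

\begin{proof}
The radial estimate follows from \eqref{A} and Lemma \ref{l.field}(c). On bounded parts of $\G$, Propositions \ref{p.control}(d) and \ref{p.layers}(a) give
\begin{equation}\label{Vz}
V_z=\lambda\nabla q_T+\ve\mathfrak a\,e_1+O(\eta_0\lambda)\big(\vp(z_1)+\vp(\phi)\big)+o(1).
\end{equation}
Hence, on any stretch of the trajectory where $q_T=z_1$, both $z_1$ and $\phi$ increase at a rate at least $\lambda/4$, and $z_2$ changes by $O(\eta_0)$ in total. This proves (a). Statements (b) and (c) hold strictly for the flows of $\nabla q_T$, and they persist by continuous dependence, because $\lambda P\to\infty$.

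Between two saddle phases, a particle that avoids $\DD_2$ leaves $\G$ in a time $C_*$. A particle that has visited $\DD_2$ stays in $\{z_1\ge5\}$, where $q_T=q_W$ at all times, and it keeps $z_2\ge7$. A switch lasts $\nu/\lambda$ and moves a particle in $2\Omega$ by $O(\eta_0)$. So a particle that is in $Q$ at time $\tau_k+P$ does avoid $\DD_2$. This proves (d).
\end{proof}

\subsection{The inflow}
In the rest of the section we fix a saddle phase with $\ti\le\tau_k-P$ and $\tau_{k+1}\le0$, and we measure time from $\tau_k$. For $\tau\le0$ we use the coordinates $\tilde x=\Phi_{-\tau}x$, in which the trajectories of $A$ solve $\dot{\tilde x}=e^{\beta\tau}\Xi$. Let $U'$ be a second admissible solution with the same $\ti$, possibly equal to $U$. Let $\Psi$ be the map that follows $A$ backward from time $0$ to $\ti$, and then follows $A'$ forward to time $0$.

\begin{lemma}\label{l.in}
Let $z^0\in\frac12Q$, and let $(z(\tau),0)$, $\ti\le\tau\le0$, be the trajectory of $A$ that ends at $(z^0,0)$. Then $|\tilde z(\tau)|\le C_*$, $z_1(\tau)\le C_*-c_*|\tau|$ and $|\Psi_z(z^0,0)-z^0|\le C\eta$. In the complex tube $|\tilde z-\tilde z(\tau)|\le1$, $|\tilde r|\le B/8$, the following holds in the coordinates $\tilde x$.

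\noindent{\rm(a)} The flows of $A$ and $A'$ are holomorphic and $C_*$-Lipschitz. They change $\tilde r$ by $o(1)$, and their $\tilde z$ components depend on $\tilde r$ only through a term $o(1)$.

\noindent{\rm(b)} A real trajectory of $V$ or $V'$ stays within $o(1)$ of the trajectory of $A$ or $A'$ that has the same initial point, or the same final point.
\end{lemma}

\begin{proof}
By \eqref{VA}, the estimates used for \eqref{Vz} and \eqref{mono} apply to $A$. Going backward, the trajectory moves by $O(\eta_0)$ during the switch. It then follows the wind with $\dot z_1\ge\lambda/4$, and reaches $z_1=-L$ in a time $C/\ve$. All along, $e^{\beta\tau}z_2$ changes by $O(\eta_0)$. So $|z_2|\le e^{-\beta\tau}$, \eqref{pass} holds, and $\ell(z_1(\tau))=(1+o(1))e^{-\beta\tau}$ as in \eqref{arr}. On the axis both $A$ and $A'$ are within $2\ve\eta(\vp(z_1)+\vp(\phi))$ of $\hat V$. The Gronwall argument of \eqref{comp} then keeps their trajectories within $C\eta$ of each other.

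The tube lies in the balls where \eqref{der} holds, with $\jp\xi\ge c_*\jp\tau$. The bounds \eqref{der} are thus integrable in time, and (a) follows from Gronwall's lemma. In the same way (b) follows from \eqref{VA}.
\end{proof}

\subsection{The stable manifold of the saddle}
We describe the points that stay near the saddle for the whole phase by a boundary value problem of Shilnikov's type \cite{Sh}.

\begin{lemma}\label{l.saddle}
There is a function $g(z_1,r,\tau)$, defined for $|{\rm Re}\,z_1|\le\frac32r_0$, $|{\rm Im}\,z_1|\le c_*$, $|r|\le2D'$ and $0\le\tau\le P$, which is holomorphic in $(z_1,r)$, real for real arguments, and satisfies
$$|g|+|\partial_1g|=O(\eta_0),\qquad\partial_rg=o(1).$$
It depends continuously on $A$. On $Q\times\{|w|\le3D\}$ the function $h=z_2-g$ satisfies
\begin{equation}\label{h}
(\partial_\tau+A\cdot\nabla)h=\Gamma h,\qquad\lambda/2\le\Gamma\le2\lambda .
\end{equation}
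\end{lemma}

\begin{proof}
Write $A_z=\lambda(-z_1,z_2)+N$. By \eqref{A} and \eqref{der}, on the set where ${\rm Re}\,z\in2Q$, $|{\rm Im}\,z_i|\le2c_*$ and $|r|\le2D'$ we have
$$|N|+|\nabla_zN|=O(\eta_0\lambda),\qquad|\partial_rN|\le C_*/d,\qquad|{\rm Im}\,N|\le O(\eta_0\lambda)|{\rm Im}\,z|+C_*/d.$$
The bounds on $\varkappa$ hold there too, with $1/3$ in place of $1/4$. Given a path $z(\cdot)$ on $[\tau,P]$ in this set, solve $\dot r=\varkappa r$ from the given initial value. Then $|r|$ decreases. Since $P=\Pi d$, the solution depends on the path and on its initial value with Lipschitz constant $C_*$. Define a new path by
$$z_1(s)=e^{-\lambda(s-\tau)}z_1+\int_\tau^se^{-\lambda(s-s')}N_1\,ds',\qquad z_2(s)=-\int_s^Pe^{\lambda(s-s')}N_2\,ds' .$$
This map preserves the set of paths, and it is a contraction with constant $O(\eta_0)+o(1)$. Let $g$ be the value $z_2(\tau)$ of its fixed point. The bounds, the holomorphy and the continuity in $A$ follow.

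By uniqueness of the fixed point, the graph of $g$ is invariant under $A$. So the left side of \eqref{h} vanishes where $h=0$. Its derivative in $z_2$ is
$$\partial_2A_2-\partial_1g\,\partial_2A_1-\partial_rg\,\partial_2A_r=\lambda\big(1+O(\eta_0)\big),$$
which proves \eqref{h}.
\end{proof}

\section{The parcels and their capture}\label{s.capture}

We now fix the remaining parameters. Let $\delta=10^{-4}$. Choose $D$, then $D'$, $\Pi$ and $M_1$, so that
$$D\ge4\delta^{-2},\quad D^{-\lambda/8}\le\delta,\quad D'=2D/\delta,\quad e^\Pi\ge3D,\quad e^{-\lambda\Pi/4}\le\delta,\quad e^{-M_1+2\lambda\Pi}\le\delta .$$
Put
$$\delta_0=e^{-M_1d},\qquad\sigma_0=\delta_0^2e^{-2P},\qquad m=8^{-n}n\omega_n,\qquad m_0=\pi\delta_0^2\sigma_0\,d\omega_d\,(2D-1).$$
The number $m$ will be the content of the well and $m_0$ the mass of a parcel. They do not depend on $b$, which we define by
\begin{equation}\label{b}
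e^{2bP}=1+\frac{m_0}{2Dm}.
\end{equation}
Since $\omega_d/\omega_n=n/2\pi$, we have $m_0\le m$ and $e^{-Md}\le b\le1/d$ with $M=2\Pi+4M_1+1$. We then choose $B,R$ as in Section \ref{s.axis}, and $\br,\gamma$ by Proposition \ref{p.layers}.

Fix an integer $j\ge1$ and let $\ti=\tau_{-j}-P$. There is one parcel for each $k=-j,\dots,-1$. Let $\mathcal C$ be the set of families $(\pi_k)$ of symmetric functions such that $\pi_k$ is supported in $\Phi_{\ti-\tau_k}(\{|x|\le d^{1/4}\})$ and
$$0\le\pi_k\le2\sigma_0e^{\ti-\tau_k},\qquad\int\pi_k\le2m_0e^{b(\tau_k-\ti)} .$$
These supports are disjoint, and they lie in $\G\setminus\LL$. We also fix a {\sl seed} $\pi_*$: a symmetric function with values in $[0,1]$, supported in $\TT$, of mass $2m$. For $(\pi_k)\in\mathcal C$ and $s\in[0,1]$, let $U^s$ be the solution with $\Ua(\ti)=s\pi_*+\sum\pi_k$.

We call the $k$-th parcel {\sl young} before time $\tau_{k+1}$, and {\sl old} from then on. The seed is always old. At time $\tau$ the $k$-th parcel has mass at most $2m_0e^{b(\tau_k-\tau)}$ and density at most $2\sigma_0e^{\tau-\tau_k}$. By \eqref{b} the total old mass is at most $C_*m$, and $\int(\Ua)^2\le C_*m\le4^{-n}\omega_n$. Hence $U^s$ is admissible.

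We write $V=A+S+E$, where $S$ and $E$ are the fields of the old and of the young mass lying in $\G$. The young density is at most $2\delta_0^2$. So Lemma \ref{l.field}(a) gives
\begin{equation}\label{E}
|E|\le C_*\delta_0\big(\jp{z_1}^{-3}+\jp\phi^{-3}\big)\quad\hbox{in }\G.
\end{equation}

\subsection{The solution with an empty well}
Let $g^0_k(r)$ be the value at $z_1=0$, at the beginning of the $k$-th saddle phase, of the function $g$ of Lemma \ref{l.saddle} for $U^0$. Put
$$\mathcal B_k=\big\{1\le|w|\le2D,\ |z-(0,g_k^0(|w|))|\le\delta_0\big\}.$$

\begin{proposition}\label{p.empty}
The family $(\pi_k)\in\mathcal C$ can be chosen so that, in the solution $U^0$, the $k$-th parcel has density $\sigma_0|w|^{1-d}1_{\mathcal B_k}$ at time $\tau_k$. With this choice $U^0$ never has old mass in $\G$, and $\int_\TT U^0(x,0)\,dx=0$.
\end{proposition}

\begin{proof}
Given $(\pi_k)$, let $X$ be the flow of $U^0$. Define $\pi_k'(a)$ as the value at time $\ti$ of the solution of $\dot U=U(1-U)$ that equals $\sigma_0|w|^{1-d}1_{\mathcal B_k}$, evaluated at $X(\tau_k,a)$, at time $\tau_k$. Then $\pi'_k(a)$ is at most $2e^{\ti-\tau_k}$ times that final value. The final density has integral $m_0$, and the Jacobian of $X$ is at least $e^{-(1+b)(\tau_k-\ti)}$. The condition on the support follows from Lemma \ref{l.in}. Thus $(\pi'_k)\in\mathcal C$.

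The set $\mathcal C$ is convex, compact and metrizable for the weak topology of $L^2$. If the families converge weakly, then $X$ converges locally uniformly, and $A$ and $g^0_k$ converge. Since $\partial\mathcal B_k$ is a null set, $\pi_k'$ converges almost everywhere. The Schauder--Tychonoff theorem gives a fixed point.

Suppose that no old mass has been in $\G$ before time $\tau_{k+1}$, as is the case for $k=-j$. Then $S=0$ before that time. The particles of the $k$-th parcel start the saddle phase with $|h|\le2\delta_0$. By \eqref{h} and \eqref{E}, they keep $|h|\le C_*\delta_0e^{2\lambda P}\le C_*\delta^d$ while they are in $Q$. So they stay in $Q$ until time $\tau_k+P$. By Lemma \ref{l.motion}(d) they have left $\G$ by time $\tau_{k+1}$. The claim follows by induction. At time $0$ all parcels are old, and $\Ul=0$ in $\TT$.
\end{proof}

From now on $(\pi_k)$ is this fixed point. The {\sl fibre} of radius $r\in[1,2D]$ of the $k$-th parcel is the set of its particles that have $|w|=r$ at time $\tau_k$ in $U^0$. The mass of the parcel is uniformly distributed in $r$.

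\subsection{The solution with an occupied well}
In $U^1$, Lemma \ref{l.in} shows that the $k$-th parcel is in $Q$ at time $\tau_k$, and that its fibre of radius $r$ has $|w|=r+o(1)$ at that time. By Lemma \ref{l.motion}, the old mass in $\G$ therefore always lies in $\{z\in\Sigma\}$.

Let $\Delta_z={\rm dist}(z,\Sigma)\ge1$. For $z'\in\Sigma$ we have $|x-x'|^{1-n}\le\Delta_z^{-3}|x-x'|^{2-d}$. By Newton's theorem, the mean of $|w-w'|^{2-d}$ over a sphere $|w'|={\rm const}$ is at most $|w|^{2-d}$. The old mass is symmetric and at most $C_*m$, so
\begin{equation}\label{S}
|S(x)|\le C_*8^{-n}\Delta_z^{-3}\max(1,|w|)^{2-d}.
\end{equation}

\begin{proposition}\label{p.capture}
Suppose that in $U^1$ the old mass in $\TT$ at time $\tau_k$ is at least $m$. Then at least a fraction $1/(2D)$ of the $k$-th parcel is in $\TT$ at time $\tau_{k+1}$.
\end{proposition}

\begin{proof}
We measure time from $\tau_k$. Let $\mathcal E$ be the closed set of radii whose fibre has a particle that, in $U^1$, stays in $Q$ during $[0,P/2]$. By Lemma \ref{l.motion} and $e^\Pi\ge3D$, all other fibres are in $\TT$ at time $2P$. So it suffices to show that $[1,2D]\setminus\mathcal E$ has measure at least $1$.

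(i) {\sl An analytic function.} Let $h$ be the function of Lemma \ref{l.saddle} for $U^1$. Extend it to $\tau<0$ as a constant along the trajectories of $A^1$, so that \eqref{h} holds there with $\Gamma=0$. With $\Psi$ built from $A^0$ and $A^1$, put
$$F(r)=h\big(\Psi(0,g_k^0(r),r),\,0\big).$$
By Lemmas \ref{l.in} and \ref{l.saddle}, $F$ is holomorphic and bounded by $1$ for $|r|\le D'$, and it is real for real $r$. We know nothing else about $F$; it contains the whole reaction of the layers to the seed.

Let $r\in\mathcal E$, and let $a$ be the label of a particle as in the definition of $\mathcal E$. In $U^0$ this particle moves with velocity $A^0+E^0$. By \eqref{E} and Lemma \ref{l.in}(a), $h(a,\ti)=F(r)+O_*(\delta_0)$. In $U^1$ it satisfies $\dot h=\Gamma h+\nabla h\cdot(S+E)$, with $|\nabla h|\le C_*$. Put $J(\tau)=\exp(-\int_0^\tau\Gamma)$. Then $J=1$ for $\tau\le0$ and $J\le e^{-\lambda\tau/2}$ for $\tau\ge0$. At time $P/2$ we have $|Jh|\le\delta^d$. Integrating along the trajectory, we find
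\begin{equation}\label{F}
F(r)=-\int_{\ti}^{P/2}J\,\nabla h\cdot S\,d\tau+O_*(\delta^d)\qquad\hbox{for }r\in\mathcal E.
\end{equation}
By Lemma \ref{l.in} we also have $\int J\Delta_z^{-3}d\tau\le C_*$.

(ii) {\sl Large radii.} Let $r\in\mathcal E\cap[D,2D]$. By Lemmas \ref{l.in} and \ref{l.motion}(a), the particle has $|w|\ge\sqrt D/2\ge1/\delta$ up to the time $\frac d4\log D$. The integral of $J$ beyond that time is at most $C_*D^{-\lambda d/8}$. So \eqref{S} and \eqref{F} give
\begin{equation}\label{far}
|F(r)|\le C_*\delta^d .
\end{equation}

(iii) {\sl Small radii.} Let $r\in\mathcal E\cap[1,2]$, and write
$$-\nabla h\cdot S(x)=\int_\G\frac{\nabla h\cdot(x'-x)}{n\omega_n|x-x'|^n}\,U^{\rm old}(x')\,dx' .$$
The points with $|x-x'|\ge40$ contribute $O_*(8^{-n}40^{-n})$ to \eqref{F}.

Suppose that $|x-x'|\le40$ and $z'\in\Sigma$. Then the particle has $z_1\ge-40$ and $z_2\le2$, and we claim that $\nabla h=e_2+O(\eta_0)$. For $\tau\ge0$ this is Lemma \ref{l.saddle}. For $\tau<0$ the particle reaches $Q$ in a time $O(1/\lambda)$. By \eqref{A}, $\nabla A=O(\eta_0\lambda)$ on the way, except during a switch of length $\nu/\lambda$, when $\nabla A=O(\lambda)$. This proves the claim. Since $z_2'\ge7$, we get $\nabla h\cdot(x'-x)\ge1$. Thus all these points contribute with the same sign.

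For $0\le\tau\le1$ we have $J\ge1/2$. During that time the well contains a mass at least $m/2$, at distance at most $20$ from the particle. Therefore
\begin{equation}\label{near}
F(r)\ge\tfrac14\,160^{-n}-C_*320^{-n}-C_*\delta^d\ge\tfrac18\,160^{-n}.
\end{equation}

(iv) {\sl Conclusion.} If $|\mathcal E\cap[D,2D]|\le D/2$, we are done. Otherwise, let $F_d$ be the Taylor polynomial of $F$ of degree $d$. Since $2D/D'=\delta$, we have $|F-F_d|\le2\delta^d$ on $[0,2D]$. Remez's inequality \cite[Section 5.1]{BE} states that
$$\sup_I|F_d|\le\big(4|I|/|I'|\big)^d\sup_{I'}|F_d|$$
for a real polynomial of degree at most $d$, an interval $I$ and a measurable set $I'\subset I$. We apply it with $I=[0,2D]$ and $I'=\mathcal E\cap[D,2D]$. By \eqref{far},
$$|F|\le C_*(16\delta)^d=C_*625^{-d}\quad\hbox{on }[0,2D].$$
For large $d$ this is incompatible with \eqref{near}. Hence $\mathcal E\cap[1,2]$ is empty.
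\end{proof}

\begin{corollary}\label{c.full}
$\int_\TT U^1(x,0)\,dx\ge m$.
\end{corollary}

\begin{proof}
At time $\tau_{-j}$ the seed has mass $2me^{-bP}\ge m$. If the old mass in $\TT$ is at least $m$ at time $\tau_k$, then by Proposition \ref{p.capture} and \eqref{b} it is at least $e^{-2bP}(m+m_0/2D)=m$ at time $\tau_{k+1}$.
\end{proof}

\section{Proof of the main theorem and consequences}\label{s.proof}

\begin{proof}[Proof of Theorem \ref{main}]
We fix $d$ large, so that all of the above holds for every $j$. From now on constants may depend on $d$, but not on $j$. Let $u_j^s$ be the solution $U^s$ written in the original variables. It is defined for $t\ge t_j=e^{\ti}$, and $t_j\to0$.

(i) {\sl The datum.} By \eqref{data} and the definition of $\mathcal C$, where $U^s(\ti)\ne0$ we have
$$|x-x_*|\le C\ell,\qquad U^s(\ti)\le C\ell^{-1/\beta},\qquad\ell\le Ct_j^{-\beta}.$$
So the functions $u_j^s(\cdot,t_j)$ are supported in a fixed ball and bounded by $C|y|^{-1/\beta}$. Here $1/\beta=n/(1+b)<n$. Along a subsequence, $u_j^0(\cdot,t_j)$ converges weakly in $L^1$ to a function $u_0$ with the same properties. In the original variables the seed has mass $2m\,t_j^b\to0$. Hence $u_j^s(\cdot,t_j)$ has the same limit, however $s=s_j$ is chosen.

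(ii) {\sl The solutions.} Let $\TT'=\TT-x_*$ and $\sigma\in[0,m]$. The integral of $u_j^s(\cdot,1)$ over $\TT'$ is continuous in $s$. By Proposition \ref{p.empty} it vanishes at $s=0$, and by Corollary \ref{c.full} it is at least $m$ at $s=1$. Choose $s_j$ so that it equals $\sigma$, and write $u_j=u_j^{s_j}$.

We have $0\le u_j\le1/t$, and by \eqref{speed} the velocities are bounded by $Ct^{1/n-1}$. Thus for every test function $\varphi$
$$\Big|\int\varphi\,\big(u_j(t)-u_j(t')\big)\,dy\Big|\le C\|\nabla\varphi\|_\infty\,|t^{1/n}-t'^{1/n}| .$$
Along a further subsequence, $u_j(t)$ converges weakly for every $t>0$, and the velocities converge locally uniformly for $t>0$. The limit $u^\sigma$ is a weakly continuous distributional solution, with datum $u_0$ and with $0\le u^\sigma\le1/t$. Moreover
$$\int_{\TT'}u^\sigma(y,1)\,dy=\sigma .$$
So the $u^\sigma$ are all different at $t=1$. By the uniqueness of bounded solutions, they differ at every $t\in(0,1]$.

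(iii) {\sl Strong continuity.} By \eqref{lagr}, $u^\sigma$ is bounded in $L^q$ for every $q<1+b$. Particles move by at most $Ct^{1/n}$, so the support is bounded on bounded time intervals and
$$u^\sigma(y,t)\le C\big(|y|-Ct^{1/n}\big)_+^{-1/\beta}.$$
Thus $u^\sigma$ is locally bounded on $\RR^n\times[0,\infty)$ away from $(0,0)$. There its velocity is locally in $L^\infty_tW^{1,2}_y$, with bounded divergence. By the DiPerna--Lions commutator lemma \cite{DL}, bounded solutions of the continuity equation with such a velocity are renormalized, and continuous in time with values in $L^2_{\rm loc}$. Together with the $L^q$ bounds, this gives $u^\sigma\in C([0,\infty);L^q)$ for $1\le q<1+b$.
\end{proof}

\begin{corollary}
Let $n\ge n_0$ and $1\le q<1+b$. The map $u(\cdot,0)\mapsto u(\cdot,1)$, defined on nonnegative bounded functions with compact support, has no extension to $u_0$ that is continuous from $L^1\cap L^q$ to the space of distributions.
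\end{corollary}

\begin{proof}
For each $\sigma$, the bounded data $u^\sigma(\cdot,1/i)$ converge to $u_0$ in $L^1\cap L^q$ as $i\to\infty$. Their images $u^\sigma(\cdot,1+1/i)$ converge to $u^\sigma(\cdot,1)$, which depends on $\sigma$.
\end{proof}

\begin{remark}\rm
Every $u^\sigma$ is produced by the construction of \cite[Theorem 3.1]{SV}. Indeed, solve $u_t=\nabla\cdot(u\nabla(-\Delta)^{-s}u)$ with the bounded datum $u^\sigma(\cdot,1/i)$. By that theorem and the uniqueness of bounded solutions, these solutions converge as $s\to1$ to $u^\sigma(\cdot,\cdot+1/i)$. A diagonal choice $s_i\to1$ then yields $u^\sigma$. The limit of fractional diffusions therefore depends on the approximation of the datum.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABC} D. Albritton, E. Bru\'e, M. Colombo, {\it Non-uniqueness of Leray solutions of the forced Navier--Stokes equations}, Ann. of Math. 196 (2022).

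\bibitem{AS} L. Ambrosio, S. Serfaty, {\it A gradient flow approach to an evolution problem arising in superconductivity}, Comm. Pure Appl. Math. 61 (2008).

\bibitem{BLL} A. Bertozzi, T. Laurent, F. L\'eger, {\it Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions}, Math. Models Methods Appl. Sci. 22 (2012), 1140005.

\bibitem{BLR} A. Bertozzi, T. Laurent, J. Rosado, {\it $L^p$ theory for the multidimensional aggregation equation}, Comm. Pure Appl. Math. 64 (2011).

\bibitem{BCDP} G. Bonaschi, J. A. Carrillo, M. Di Francesco, M. Peletier, {\it Equivalence of gradient flows and entropy solutions for singular nonlocal interaction equations in 1D}, ESAIM Control Optim. Calc. Var. 21 (2015).

\bibitem{BE} P. Borwein, T. Erd\'elyi, {\it Polynomials and Polynomial Inequalities}, Springer, 1995.

\bibitem{CRS} S. J. Chapman, J. Rubinstein, M. Schatzman, {\it A mean-field model of superconducting vortices}, European J. Appl. Math. 7 (1996).

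\bibitem{CCCF} L. Chizat, M. Colombo, R. Colombo, X. Fern\'andez-Real, {\it Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies}, arXiv:2603.01977.

\bibitem{Ch} H. Choi, {\it Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity}, arXiv:2610.37653.

\bibitem{Co} M. P. Coiculescu, {\it Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$}, Parts I and II, arXiv:2610.30655 and arXiv:2611.10211.

\bibitem{D} B. Davey, {\it Parabolic theory as a high-dimensional limit of elliptic theory}, arXiv:1411.1333.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, {\it Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).

\bibitem{E} W. E, {\it Dynamics of vortex liquids in Ginzburg--Landau theories with applications to superconductivity}, Phys. Rev. B 50 (1994).

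\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song, W. Zhang, {\it Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity}, arXiv:2610.40553.

\bibitem{JS} H. Jia, V. \v Sver\'ak, {\it Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. 268 (2015).

\bibitem{JQWZ} N. Jiang, Z. Qiao, J. Wu, J. Zhang, {\it Quantitative mean-field limits for repulsive Coulomb flows at bounded density and Riesz weak--strong stability}, arXiv:2608.16655.

\bibitem{LZ} F. Lin, P. Zhang, {\it On the hydrodynamic limit of Ginzburg--Landau vortices}, Discrete Contin. Dyn. Syst. 6 (2000).

\bibitem{Lo} G. Loeper, {\it Uniqueness of the solution to the Vlasov--Poisson system with bounded density}, J. Math. Pures Appl. 86 (2006).

\bibitem{P} G. Perelman, {\it The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

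\bibitem{SV} S. Serfaty, J. L. V\'azquez, {\it A mean field equation as limit of nonlinear diffusions with fractional Laplacian operators}, Calc. Var. Partial Differential Equations 49 (2014); arXiv:1205.6322.

\bibitem{Sh} L. P. Shilnikov, {\it On a Poincar\'e--Birkhoff problem}, Math. USSR Sb. 3 (1967).

\bibitem{V} M. Vishik, {\it Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid}, Parts I and II, arXiv:1805.09426 and arXiv:1805.09440.

\bibitem{Y} V. I. Yudovich, {\it Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963).

\end{thebibliography}

\end{document}
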